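# A short proof of Zelevinsky duality for co-standard modules of quantum affine $\mathfrak{sl}_{n+1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brito and Chari determined the head and socle of the co-standard modules of the quantum loop algebra of $\mathfrak{sl}_{n+1}$. They also showed that exchanging exterior and symmetric powers acts on simple classes by the Mœglin–Waldspurger algorithm. We give a short proof of their theorem at full strength. It uses one lemma on singular vectors, Schur–Weyl duality in large rank, and a counting argument. The Mœglin–Waldspurger theorem is not assumed.

## 1. Introduction

### Notation

Let $q\in\mathbb C^\times$ not be a root of unity, and let $U_n$ be the quantum loop algebra of $\mathfrak{sl}_{n+1}$. Modules are finite-dimensional and of type 1. We follow the conventions of [BC].

A *segment* is an interval $\Delta=[a,b]$ with integers $a<b$. Its length is $b-a$. Intervals $[a,a]$ are called *empty* and are discarded. We say that $[a,b]$ *precedes* $[a',b']$ if $a<a'\le b<b'$. A *multisegment* $s$ is a finite multiset of segments, written additively. Let $|s|$ be the sum of their lengths, and let $n(s)$ be the length of the smallest segment containing them all.

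Put $\omega_{a,b}=Y_{b-a,q^{a+b}}$ for $0<b-a\le n$, and $\omega_{a,a}=\omega_{a,a+n+1}=1$. A Laurent monomial $\pi$ in these variables is *dominant* if it has no negative exponent. It is then the highest $\ell$-weight of a simple module $L(\pi)$. Define
$$V(s)=L\Big(\prod_{[a,b]\in s}\omega_{a,b}\Big),\qquad \omega(s)=\prod_{[a,b]\in s}\ \prod_{a<j\le b}\omega_{j-1,j},\qquad K(\Delta)=L(\omega(\Delta)).$$
Write $s=\Delta_1+\dots+\Delta_r$ with weakly decreasing right endpoints. The *standard* and *co-standard* modules are
$$W(s)=V(\Delta_1)\otimes\dots\otimes V(\Delta_r),\qquad M(s)=K(\Delta_1)\otimes\dots\otimes K(\Delta_r).$$
Here $K$ and $M$ make sense for segments of any length. A subscript, as in $M_n(s)$, records the rank.

The modules with composition factors $L(\pi)$ form a tensor category $\mathscr F_n$. Its Grothendieck ring is the polynomial ring in the classes $[V(\Delta)]$ with $\Delta$ of length at most $n$ [FR, HL]. Let $\Phi$ be the ring endomorphism with $\Phi[V(\Delta)]=[K(\Delta)]$.

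**The multisegment $s^\sharp$.** Go through the right endpoints $b$ of $s$ in increasing order, with multiplicity. Match each with the largest unused left endpoint $a\le b$. The resulting intervals $[a,b]$ form $s^\sharp$.

No segment of $s^\sharp$ precedes another: if $a<a'\le b<b'$, then $a'$ was still available when $b$ was matched with $a$. Also $|s^\sharp|=|s|$ and $\omega(s^\sharp)=\omega(s)$, since both quantities depend only on the multisets of left and right endpoints.

**The Zelevinsky dual $s^\dagger$.** Let $s\ne\emptyset$ and let $b$ be its largest right endpoint. Put
$$p_b=\max\{c:[c,b]\in s\},\qquad p_{j-1}=\max\{c<p_j:[c,j-1]\in s\},$$
continuing as long as the set is non-empty. This gives a chain $p_b>p_{b-1}>\dots>p_{a+1}$. Put $\Delta(s)=[a,b]$. Obtain $s^-$ from $s$ by replacing one copy of $[p_j,j]$ by $[p_j,j-1]$ for each $a<j\le b$. Then
$$s^\dagger=\Delta(s)+(s^-)^\dagger,\qquad \emptyset^\dagger=\emptyset .$$
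This is the algorithm of Mœglin and Waldspurger [MW].

**Theorem** (Brito–Chari [BC, Theorem 1]). *Let $s$ be a multisegment whose segments have length at most $n$.*

*(i) $\operatorname{hd}M(s)\cong L(\omega(s))\cong M(s^\sharp)$.*

*(ii) If $n\ge n(s)$, then*
$$\operatorname{soc}M(s)\cong V(s^\dagger),\qquad \Phi[V(s)]=[V(s^\dagger)],\qquad \Phi[V(s^\sharp)]=[L(\omega(s))].$$

### Previous proofs

The proof in [BC] computes the socle through a zigzag of inclusions between auxiliary tensor products. It shows that these have simple socles by using the $R$-matrix invariants and normal sequences of [KKOP], together with results on snake modules. For the statement about $\Phi$, it uses the theorem of [KKK] that a functor from quiver Hecke modules induces a bijection on simple classes.

A second route is outlined in the introduction of [BC]. It combines Fujita's equivalence [Fu], the identification of quiver Hecke algebras with affine Hecke algebras, a matching of labels, and the known description of the Zelevinsky involution. The identity for $\Phi$ can also be transported from $p$-adic groups by the Schur–Weyl functor in arbitrary rank (see [BL]). Both transfers take the Mœglin–Waldspurger theorem as an input. That theorem is proved by computing derivatives of simple modules explicitly and checking that the algorithm is compatible with them; see [MW] and the account in [LM, §1.4].

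### What is new

The proof below uses none of this machinery, nor Zelevinsky's classification. It rests on two observations which, to my knowledge, have not been used for this purpose.

1. **The algorithm need not be followed at the level of modules.** The $q$-character of a dual symmetric power gives a necessary condition on the involution (Proposition 4). The greedy chain is the unique extremal solution of that condition. Bijectivity then forces the answer (Proposition 6).
2. **Large rank suffices.** Co-standard modules are generated by their highest weight vectors, so their socles descend to smaller rank (§6). We need Schur–Weyl duality only in the elementary range where Chari and Pressley proved it is an equivalence.

The proof also gives the socle formula under the weaker hypothesis that the segments of $s^\dagger$ have length at most $n+1$.

## 2. Standard facts

We use the following five facts, and no result of [BC].

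**(A) Highest weights** [CP1, Chapter 12], [FR]. The algebra $U_n$ has generators $x^\pm_{i,r}$, $h_{i,r}$, $k_i^{\pm1}$ with $1\le i\le n$. It has a triangular decomposition $U_n^-U_n^0U_n^+$ with $U_n^0$ commutative. If $(a_{ij})$ is the Cartan matrix, then
$$[h_{i,r},x^\pm_{j,m}]=\pm\tfrac1r[ra_{ij}]_q\,x^\pm_{j,r+m}.\tag{1}$$
The $\ell$-weights of a module are the joint eigenvalues of $U_n^0$, encoded as monomials. Adding eigenvalues of the $h_{i,r}$ corresponds to multiplying monomials. The $q$-character $\chi_q$ is the sum of the $\ell$-weights with multiplicity, and it is an injective ring homomorphism.

Call a vector *singular* if all $x^+_{i,r}$ kill it. The singular vectors of a non-zero module form a non-zero $U_n^0$-stable subspace, whose $\ell$-weights are dominant. In a simple module this subspace is a line.

In $L(\pi_1)\otimes\dots\otimes L(\pi_r)$ the highest weight space is a line, spanned by the *top vector*. The factor $L(\pi_1\cdots\pi_r)$ occurs once, and all other composition factors have lower highest weight.

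**(B) The coproduct** [Da, Proposition 7.1]; see also [H, §3]. The coproduct $\delta$ satisfies $\delta(k_i)=k_i\otimes k_i$ and
$$\delta(x^+_{i,0})=x^+_{i,0}\otimes1+k_i\otimes x^+_{i,0},\qquad \delta(h_{i,r})\in h_{i,r}\otimes1+1\otimes h_{i,r}+\sum_{\gamma>0}(U_n)_{-\gamma}\otimes (U_n)_\gamma ,$$
where the subscripts $\pm\gamma$ denote weights.

**(C) Exterior and symmetric powers** [FR], [MY]. Let $\Delta=[a,b]$. Over $U_q(\mathfrak{sl}_{n+1})$, the modules $V(\Delta)$ and $K(\Delta)$ are the $(b-a)$-th exterior and symmetric powers of the vector representation. Their $\ell$-weights are the monomials
$$\prod_{a<j\le b}\omega_{j-1,c_j}\,\omega_{j,c_j}^{-1},\qquad j\le c_j\le j+n,\tag{2}$$
with $c_{a+1}\ge\dots\ge c_b$ for $V(\Delta)$, and $c_{a+1}<\dots<c_b$ for $K(\Delta)$.

Let $X^\vee$ be the dual for which $\operatorname{Hom}(A\otimes X,B)\cong\operatorname{Hom}(A,B\otimes X^\vee)$. Then $V([a,b])^\vee\cong V([b-n-1,a])$ [FM, §6]. Consequently $\chi_q(X^\vee)$ is obtained from $\chi_q(X)$ by the substitution
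$$\omega_{a,b}\longmapsto\omega_{b-n-1,a}.\tag{3}$$
Indeed, (3) is the diagram symmetry followed by a spectral shift. So the assertion holds for fundamental modules, and their classes generate the Grothendieck ring.

**(D) Restriction** [CP2, §2]; see also [MS, §3.2]. For $n<N$, let $U_n$ act on $U_N$-modules through the generators with $i\le n$. Let $Q_n$ be the lattice spanned by $\alpha_1,\dots,\alpha_n$. If a $U_N$-module $X$ is generated by a highest $\ell$-weight vector $v$ of weight $\mu$, then
$$X^\flat:=U_nv=\bigoplus_{\eta\in Q_n}X_{\mu+\eta}.$$
The module $L(\pi)^\flat$ is simple, and its highest $\ell$-weight is obtained from $\pi$ by deleting the variables of length greater than $n$. If $X$, $Y$ and $X\otimes Y$ are highest $\ell$-weight modules, then $(X\otimes Y)^\flat\cong X^\flat\otimes Y^\flat$. (In [CP2] $q$ is transcendental, but these proofs need only that $q$ is not a root of unity.)

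**(E) Schur–Weyl duality** [CP3, §§4.1, 4.2, 4.7]. The affine Hecke algebra $H_d$ has generators $\sigma_1,\dots,\sigma_{d-1}$ and commuting invertible generators $y_1,\dots,y_d$. They satisfy the braid relations and
$$(\sigma_i+1)(\sigma_i-q^2)=0,\qquad \sigma_iy_i\sigma_i=q^2y_{i+1},\qquad \sigma_iy_j=y_j\sigma_i\quad(j\ne i,i+1).$$
Let $d\le N$. A $U_N$-module has *level $d$* if all its simple $U_q(\mathfrak{sl}_{N+1})$-constituents occur in $(\mathbb C^{N+1})^{\otimes d}$. There is an equivalence from finite-dimensional $H_d$-modules to $U_N$-modules of level $d$. These equivalences take induction products to tensor products. They extend Jimbo's duality for the finite Hecke algebra, under which the characters $\sigma_i\mapsto q^2$ and $\sigma_i\mapsto-1$ correspond to the symmetric and exterior powers.

## 3. Singular vectors

The following leading-term argument is in the spirit of [H, Proposition 3.2].

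**Lemma 1.** *Suppose the singular vectors of $X$ form a line $\mathbb Cv$, of $\ell$-weight $\pi$. Then every $\ell$-weight of the space of singular vectors of $X\otimes Y$ has the form $\pi m$, where $m$ is an $\ell$-weight of $Y$.*

*Proof.* Let $z$ be a singular joint eigenvector of $U_n^0$, with $\ell$-weight $\rho$. Write $\rho_{i,r}$ for the eigenvalue of $h_{i,r}$ on $z$. Decompose $z=\sum z_\mu$ with $z_\mu\in X_\mu\otimes Y$, and choose $\mu$ maximal with $z_\mu\neq0$. By (B), comparing components in $X_{\mu+\alpha_i}\otimes Y$ and in $X_\mu\otimes Y$ gives
$$(x^+_{i,0}\otimes1)z_\mu=0,\qquad (h_{i,r}\otimes1+1\otimes h_{i,r})z_\mu=\rho_{i,r}z_\mu .$$
So the subspace $\{(1\otimes\xi)z_\mu:\xi\in Y^*\}$ of $X$ is killed by the $x^+_{i,0}$ and is stable under the $h_{i,r}$. By (1) it consists of singular vectors. Hence $z_\mu=v\otimes y$, and $y$ has $\ell$-weight $\pi^{-1}\rho$. ∎

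The next statement is known [AK, Ch]. It follows quickly from the lemma, so we include a proof.

**Corollary 2.** *Suppose that either*

*(a) $X_i=V(\Delta_i)$, and $\Delta_k$ does not precede $\Delta_i$ whenever $i<k$; or*

*(b) $X_i=K(\Delta_i)$, and the right endpoints of $\Delta_1,\dots,\Delta_r$ weakly increase.*

*Then every non-zero submodule of $X_1\otimes\dots\otimes X_r$ contains the top vector, and $X_r\otimes\dots\otimes X_1$ is generated by its top vector.*

*Proof.* Let $\pi_i$ be the highest $\ell$-weight of $X_i$. Let $m$ be an $\ell$-weight of $X_k$ other than $\pi_k$, written as in (2) with $\Delta_k=[a,b]$. We claim that $\pi_1\cdots\pi_{k-1}m$ is not dominant.

In case (a) we have $b':=c_{a+1}>b$. Let $a'$ be the largest $j$ with $c_j=b'$. Then $m$ contains $\omega_{a',b'}^{-1}$. Since $\Delta_k$ precedes $[a',b']$, no $\pi_i$ with $i<k$ cancels this factor.

In case (b) we have $c_b>b$, and $m$ contains $\omega_{b,c_b}^{-1}$. The $\pi_i$ with $i<k$ involve only variables with left endpoint less than $b$. This proves the claim.

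By the claim, Lemma 1 and induction on $k$, the singular vectors of $X_1\otimes\dots\otimes X_k$ are the multiples of the top vector. This gives the first assertion.

The substitution (3) permutes the variables, so the same argument applies to $X_1^\vee\otimes\dots\otimes X_r^\vee$. This module is the dual of $P=X_r\otimes\dots\otimes X_1$. The submodule of $P$ generated by the top vector contains the lowest weight line of $P$. Its annihilator in $P^\vee$ therefore does not contain the top vector of $P^\vee$, and so is zero. ∎

In particular, $W(s)$ and $M(s)$ are generated by their top vectors. Their heads are therefore $V(s)$ and $L(\omega(s))$.

## 4. The involution in large rank

In §§4 and 5 we fix a segment $I=[\alpha,\beta]$ and work over $U_N$, where $N\ge\beta-\alpha$. For $0\le d\le N$, let $S_d$ be the finite set of multisegments $t$ with $|t|=d$ and all segments contained in $I$.

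The defining relations show that
$$\sigma_i\mapsto-q^2\sigma_{d-i}^{-1},\qquad y_j\mapsto y_{d+1-j}$$
is an involutive automorphism of $H_d$. It is the usual Hecke-algebra form of the Zelevinsky involution (compare [MW]). It is the identity for $d=1$. On $H_{d+e}$ it carries $H_d\otimes H_e$ onto $H_e\otimes H_d$, exchanging the factors and acting on each by the same involution.

By (E), twisting by this automorphism gives an autoequivalence $\Sigma$ of the modules of each level $d\le N$. We take $\Sigma$ to be the identity in level $0$. Put $E_j=V([j-1,j])$. When the total level is at most $N$, we have
$$\Sigma^2X\cong X,\qquad \Sigma(X\otimes Y)\cong\Sigma Y\otimes\Sigma X,\qquad \Sigma E_j\cong E_j.\tag{4}$$
These properties are unaffected by the use of the opposite coproduct in [CP3].

**Proposition 3.** *We have $\Sigma V(\Delta)\cong K(\Delta)$ for $\Delta\subseteq I$. For $t\in S_d$, all composition factors of $W(t)$ have the form $V(u)$ with $u\in S_d$. There is an involution $t\mapsto t^*$ of $S_d$ with $\Sigma V(t)\cong V(t^*)$.*

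*Proof.* Let $[a,b]\subseteq I$, and consider a composition factor of a product
$$E_{j_1}\otimes\dots\otimes E_{j_d},\qquad a<j_k\le b.\tag{5}$$
By (2), its highest $\ell$-weight is a dominant monomial $\prod_k\omega_{j_k-1,c_k}\omega_{j_k,c_k}^{-1}$. If some $c_k>b$, choose such a $k$ with $j_k$ maximal. Then $\omega_{j_k,c_k}^{-1}\neq1$ cannot cancel, a contradiction. So all $c_k\le b$. Give $\omega_{x,y}$ degree $y-x$ for $[x,y]\subseteq[a,b]$. Each of the $d$ factors then has degree one. Hence the composition factor is $V(u)$, where $|u|=d$ and the segments of $u$ lie in $[a,b]$.

By (4), $\Sigma$ preserves the set of composition factors of the products (5).

Take $\Delta=[a,b]$ and $d=b-a$. By (A), $K(\Delta)$ is a factor of $E_{a+1}\otimes\dots\otimes E_b$. So $\Sigma K(\Delta)\cong V(u)$ with the segments of $u$ inside $\Delta$. The Hecke involution exchanges the two characters in (E), so $\Sigma K(\Delta)$ restricts to the $d$-th exterior power. Hence $u$ is a single segment of length $d$, that is, $u=\Delta$.

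This proves the first assertion, and shows that $V(\Delta)$ is a factor of a product (5). Therefore every factor of $W(t)$, including $V(t)$, is a factor of a product (5) with $[a,b]=I$. The other two assertions follow. ∎

**Definition.** Let $\Delta=[a,b]$. A *$\Delta$-extension* of a multisegment $w$ is obtained as follows. Choose integers $c_{a+1}<\dots<c_b$ with $c_j\le j-1$, such that each $[c_j,j-1]$ is empty or belongs to $w$. For each $j$, replace one copy of $[c_j,j-1]$ by $[c_j,j]$. (When $c_j=j-1$, this adds the segment $[j-1,j]$.)

The next proposition is the key step. It resembles the description of simple quotients of Bernstein–Zelevinsky derivatives by truncation of segments (compare [Chan]).

**Proposition 4.** *Let $\Delta+t\in S_d$, where $\Delta=[a,b]$ and all right endpoints of $t$ are at most $b$. Then $(\Delta+t)^*$ is a $\Delta$-extension of $t^*$.*

*Proof.* Put $u=(\Delta+t)^*$ and $w=t^*$. Let $\omega_u$ and $\omega_w$ be the highest $\ell$-weights of $V(u)$ and $V(w)$.

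By Corollary 2, $V(\Delta)\otimes W(t)$ is generated by its top vector. So is its quotient $V(\Delta)\otimes V(t)$, which therefore maps onto $V(\Delta+t)$. Applying $\Sigma$ gives a surjection $V(w)\otimes K(\Delta)\to V(u)$. By adjunction,
$$V(w)\hookrightarrow V(u)\otimes K(\Delta)^\vee .$$
Lemma 1, together with (2) and (3), now gives
$$\omega_w=\omega_u\prod_{a<j\le b}\omega_{c_j,j-1}\,\omega_{c_j,j}^{-1},\qquad c_{a+1}<\dots<c_b,\quad j-N-1\le c_j\le j-1.$$
The $c_j$ are distinct, so there is no cancellation inside the product. Hence every non-empty $[c_j,j-1]$ belongs to $w$. In particular all $c_j\ge\alpha$, so $[c_j,j]\subseteq I$ and $\omega_{c_j,j}\ne1$. The displayed identity thus says that $u$ is the $\Delta$-extension of $w$ given by the $c_j$. ∎

## 5. Identification of the involution

For a multisegment $t$, put $\|t\|=\sum_{[x,y]\in t}(y-x)^2$.

**Lemma 5.** *(a) For $s\neq\emptyset$, the multisegment $s$ is the unique $\Delta(s)$-extension of $s^-$ that maximizes $\|\cdot\|$.*

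*(b) The map $s\mapsto s^\dagger$ is injective.*

Part (b) is well known from [MW]. The direct proof below is the familiar row-bumping argument.

*Proof.* Let $\Delta(s)=[a,b]$, with chain $p_b>\dots>p_{a+1}$. For $a<j\le b$, every segment of $s^-$ ending at $j-1$, other than $[p_j,j-1]$, belongs to $s$. So the greedy choice of the chain gives
$$[c,j-1]\in s^-\ \text{ and }\ c<p_j\quad\Longrightarrow\quad j-1>a\ \text{ and }\ c\le p_{j-1}.\tag{6}$$

(a) The choice $c_j=p_j$ exhibits $s$ as a $\Delta(s)$-extension of $s^-$. We claim that every admissible choice has $c_j\ge p_j$ for all $j$. Otherwise take the least $j$ with $c_j<p_j$. Then $[c_j,j-1]$ is non-empty, so it belongs to $s^-$. By (6), $j-1>a$ and $c_{j-1}<c_j\le p_{j-1}$, which contradicts minimality.

The extension increases $\|\cdot\|$ by $\sum_j(2j-2c_j-1)$. This is largest exactly when $c_j=p_j$ for all $j$.

(b) Suppose $s^-$ has a segment ending at $b$, and let $p'_b>p'_{b-1}>\cdots$ be the chain of $s^-$. Then $p'_b\le p_b$, because $[p_b',b]\in s$. If $p'_j\le p_j$ and $p'_{j-1}$ exists, then (6) gives $j-1>a$ and $p'_{j-1}\le p_{j-1}$. Hence $\Delta(s^-)\subseteq\Delta(s)$.

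By induction, $b$ is the largest right endpoint of $s^\dagger$, and $\Delta(s)$ is the longest segment of $s^\dagger$ ending at $b$. So $s^\dagger$ determines $\Delta(s)$ and $(s^-)^\dagger$. It then determines $s^-$ by induction on $|s|$, and $s$ by (a). ∎

**Proposition 6.** *For all $s\in S_d$ we have $s^*=s^\dagger$.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. By its definition, $\dagger$ maps $S_d$ to itself. By Lemma 5(b), the map $f(s)=(s^\dagger)^*$ is therefore a permutation of $S_d$.

Let $s\in S_d$ and $t=(s^-)^\dagger$. By induction $t^*=s^-$. Proposition 4 shows that $f(s)=(\Delta(s)+t)^*$ is a $\Delta(s)$-extension of $s^-$. By Lemma 5(a),
$$\|f(s)\|\le\|s\|,\quad\text{with equality only if }f(s)=s.$$
Since $f$ permutes the finite set $S_d$, the two sides have the same sum over $S_d$. So $f$ is the identity, and $s^\dagger=s^*$. ∎

## 6. Proof of the Theorem

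Let $I$ be the smallest segment containing all segments of $s$. Put $d=|s|$ and choose $N>\max\{n,n(s),d\}$. Then $s$, $s^\sharp$ and $s^\dagger$ lie in $S_d$.

### Rank $N$

For $t\in S_d$, let $W'_N(t)$ be $W_N(t)$ with its tensor factors reversed. By Corollary 2(a), $W_N'(t)$ has simple socle $V_N(t)$. By (4) and Proposition 3, $M_N(t)\cong\Sigma W'_N(t)$. Proposition 6 therefore gives
$$\operatorname{soc}M_N(t)\cong V_N(t^\dagger).\tag{7}$$
Likewise, with $m_{tu}=[W_N(t):V_N(u)]$,
$$[W_N(t)]=\sum_{u\in S_d}m_{tu}[V_N(u)],\qquad [M_N(t)]=\sum_{u\in S_d}m_{tu}[V_N(u^\dagger)].\tag{8}$$
The matrix $(m_{tu})$ is unitriangular by (A).

No segment of $s^\sharp$ precedes another, so both conclusions of Corollary 2(a) apply to $W'_N(s^\sharp)$. This module is therefore simple, and hence so is $M_N(s^\sharp)$.

### Part (i)

We have $\operatorname{hd}M_n(s)\cong L(\omega(s))$ by Corollary 2(b). The same corollary shows that $M_N(t)$ and its partial products are highest $\ell$-weight modules. So (D) gives
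$$M_N(t)^\flat\cong M_n(t)\qquad(t\in S_d).$$
Again by (D), $M_n(s^\sharp)\cong M_N(s^\sharp)^\flat$ is simple. Its highest $\ell$-weight is $\omega(s^\sharp)=\omega(s)$. This proves (i).

### Part (ii): the identities for $\Phi$

Assume $n\ge n(s)$. Let $\varpi_k$ denote the fundamental weights, and define an exact functor from $U_N$-modules to $U_n$-modules by
$$TX=\bigoplus_{\eta\in Q_n}X_{d\varpi_1+\eta}.$$
We have
$$k\varpi_1-\varpi_k=\sum_{i<k}(k-i)\alpha_i\in Q_n\qquad\text{for }k\le n+1.\tag{9}$$
All segments of any $t\in S_d$ have length at most $n$. So the highest weights of $V_N(t)$, $W_N(t)$ and $M_N(t)$ lie in $d\varpi_1+Q_n$. By (D) and Corollary 2, $T$ sends these modules to $V_n(t)$, $W_n(t)$ and $M_n(t)$.

Hence both equations in (8) hold in rank $n$, with the same invertible matrix. Since $\Phi[W_n(t)]=[M_n(t)]$, inverting the matrix gives
$$\Phi[V_n(t)]=[V_n(t^\dagger)]\qquad(t\in S_d).$$
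Moreover $W_n(s^\sharp)$ is simple by Corollary 2(a). So by (i),
$$\Phi[V_n(s^\sharp)]=\Phi[W_n(s^\sharp)]=[M_n(s^\sharp)]=[L(\omega(s))].$$

### Part (ii): the socle

The argument adapts the proof of [CP2, Lemma 2.3]. Let $M=M_N(s)$, with top vector $v$. Let $Z$ be a non-zero $U_n$-submodule of $TM=U_nv\cong M_n(s)$. We check that $Z$ is stable under $x^+_{i,r}$, $k_i^{\pm1}$ and $h_{i,r}$ for $i>n$.

- The $x^+_{i,r}$ kill $TM$, because all weights of $M$ are at most $d\varpi_1$.
- The $k_i$ act by scalars on each $U_n$-weight space of $TM$, because the Cartan matrix of type $A_n$ is invertible.
- The matrix $([ra_{jk}]_q)_{j,k\le n}$ has determinant $[r]_q^n[n+1]_{q^r}\ne0$. So by (1) there is a linear combination $h'$ of $h_{1,r},\dots,h_{n,r}$ such that $h_{i,r}-h'$ commutes with $U_n$. This element acts by a scalar on $v$, hence on all of $U_nv$. Thus $h_{i,r}Z\subseteq Z$.

It follows that $U_NZ=U_N^-Z$. A monomial in the $x^-_{i,r}$ that involves an index $i>n$ moves weights out of $d\varpi_1+Q_n$. Therefore $T(U_NZ)=Z$.

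By (7), the non-zero submodule $U_NZ$ contains $\operatorname{soc}M\cong V_N(s^\dagger)$. Applying $T$, we get
$$Z\supseteq T(\operatorname{soc}M)\cong V_n(s^\dagger).$$
So every non-zero submodule of $M_n(s)$ contains this one simple submodule, and $\operatorname{soc}M_n(s)\cong V_n(s^\dagger)$. This completes the proof of the Theorem. ∎

**Remark.** The socle argument used $n\ge n(s)$ only to identify $TV_N(s^\dagger)$ with $V_n(s^\dagger)$. By (9) and (D), it is enough that the segments of $s^\dagger$ have length at most $n+1$, with the convention $\omega_{a,a+n+1}=1$.
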